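\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Lb}{\overline{\Lambda}}
\newcommand{\xib}{\overline{\xi}}
\allowdisplaybreaks[1]
\begin{document}

\title{Heavy quark symmetry of $\Lambda_b^0$ decays from the baryon mass gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We constrain the Isgur-Wise function $\xi(\omega)$ of $\Lambda_b^0\to\Lambda_c^+\ell^-\overline{\nu}_\ell$ by the baryon spectrum, without a quark model. The energy of the light cloud, taken between states of different velocities, is a positive kernel fixed by $\xi$ and the mass parameter $\Lb$. With hard gluon corrections neglected, this raises the lower bound on the slope from $\rho^2\geq0$ to $\rho^2\geq1/4$ and bounds the magnitude of every derivative at zero recoil. These bounds are optimal for the sum rules. We also enclose $\xi$ between elementary functions over the whole phase space, and find $0.47<\xi<0.63$ at maximal recoil, where the forward sum rules give no lower bound. If the lowest $P$-wave level, with excitation energy $\Delta$, saturates the Voloshin sum rule, then $\xi=[2/(1+\omega)]^{\Lb/\Delta}$, and the $1/m_{b,c}$ and $1/m_c^2$ corrections follow in closed form at all recoil. In this limit, the second order parameter $b_2$ is positive precisely when $\Lb>5\Delta/2$.
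\end{abstract}

\maketitle

\section{Introduction}

The ratio $R_{\Lambda_c}={\cal B}(\Lambda_b^0\to\Lambda_c^+\tau^-\overline{\nu}_\tau)/{\cal B}(\Lambda_b^0\to\Lambda_c^+\mu^-\overline{\nu}_\mu)$ probes lepton universality with baryons. Its measured value is~\cite{LHCbR}
\begin{equation}
R_{\Lambda_c}=0.242\pm0.026\pm0.040\pm0.059\,.
\end{equation}
The latest lattice QCD (LQCD) calculation predicts $0.3131(85)$~\cite{Meinel}. A fit of the heavy quark expansion (HQE) to the LHCb spectrum and earlier LQCD results predicts $0.3251(37)$~\cite{BPR}.

The HQE is a series in $\varepsilon_Q=\Lb/2m_Q$, where $Q=b,c$ and $\Lb$ is the energy of the light cloud around a static quark. To first order, the form factors involve only
\begin{equation}
\xib(\omega)=\xi(\omega)+(\varepsilon_b+\varepsilon_c)\xi_{ke}(\omega)\,,\qquad
\xi(\omega)=1-\rho^2(\omega-1)+\frac{\sigma^2}{2}(\omega-1)^2+\dots,
\end{equation}
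with $\omega=v_b\cdot v_c$ the product of the baryon velocities. Two more functions, $b_{1,2}(\omega)$, enter at order $\varepsilon_c^2$~\cite{FN,BLRS}. Zhang, Jin, Liu and Geng~\cite{ZJLG} computed $\xi$, $\xi_{ke}$ and $b_{1,2}(1)$ in the homogeneous bag model (HBM), whose inputs come from the mass spectra, and in the light-front quark model (LFQM). Both models give $b_2>0$. The central value of the fit in Ref.~\cite{BLRS} and the residual chiral expansion (RCE) of Ref.~\cite{BPR} give $b_2<0$. It is natural to ask how much the spectrum implies when no model is assumed.

Two kinds of sum rules bear on this question. The forward ones~\cite{IWY,Voloshin,BSUV,LS} give $\rho^2\geq0$ and
\begin{equation}\label{old}
\frac{3\Lb^2}{4\mu_\pi^2}\leq\rho^2\leq\frac{\Lb}{2\Delta}\,,
\end{equation}
where $\mu_\pi^2$ is the kinetic parameter and $\Delta$ is the mass gap. They also bound the form factors at finite recoil~\cite{Chiang}, but the lower bound deteriorates quickly as $\omega$ grows. The non-forward ones were introduced by Uraltsev~\cite{Uraltsev} and applied to baryons by Le Yaouanc, Oliver and Raynal~\cite{LOR1,LOR2}. They give $\sigma^2\geq3(\rho^2+\rho^4)/5$ and similar lower bounds on higher derivatives. Ref.~\cite{LOR2} exhausts these constraints with the representation theory of the Lorentz group. They contain no energies, and they allow an arbitrarily large curvature at any fixed positive slope.

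In this work we weight the non-forward sum rule with the excitation energy. Sums of this type were used for mesons in Ref.~\cite{JLOR1}, where they relate subleading form factors to $P$-wave transitions. For $\Lambda_Q$ the sum involves no function other than $\xi$, so its positivity constrains $\xi$ itself. We obtain the improved slope bound in Eq.~\eqref{quarter}, the upper bounds on the derivatives in Eqs.~\eqref{curv} and \eqref{allj}, and the bounds at finite recoil in Eqs.~\eqref{lower} and \eqref{upper}. When Eq.~\eqref{old} is saturated, all the functions computed in Ref.~\cite{ZJLG} are given by Eq.~\eqref{closed}. To our knowledge, these results are new. They have nonrelativistic analogues in the Bertlmann-Martin inequalities~\cite{BM} and the large-$N_c$ oscillator~\cite{JMW}. The idea of studying a saturated sum rule comes from the BPS limit of mesons~\cite{BPS,JLOR2}.

The derivations are in Sec.~\ref{sec2}. Section~\ref{sec3} evaluates the formulas and compares them with the literature, and Sec.~\ref{sec4} concludes.

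\section{Formalism}\label{sec2}

The form factors are defined by
\begin{equation}
\langle\Lambda_c^+|\overline{c}\gamma^\mu(\gamma_5)b|\Lambda_b^0\rangle
=\overline{u}_c\left[F_1^{V(A)}\gamma^\mu+F_2^{V(A)}v_b^\mu+F_3^{V(A)}v_c^\mu\right](\gamma_5)u_b\,.
\end{equation}
With $y=(\omega-1)/(\omega+1)$, their expansions through the orders $\varepsilon_b$, $\varepsilon_c$ and $\varepsilon_c^2$ are~\cite{BLRS}
\begin{equation}\label{HQE}
\begin{aligned}
F_1^V&=\xib\left[1+\varepsilon_b+\varepsilon_c+\varepsilon_c^2(b_1-b_2)\right],&
F_2^{V,A}&=\xib\left[-(1-y)\varepsilon_c+\varepsilon_c^2b_2\right],\\
F_1^A&=\xib\left[1+y(\varepsilon_b+\varepsilon_c)+\varepsilon_c^2b_1\right],&
F_3^{V,A}&=\mp\xib\,(1-y)\varepsilon_b\,.
\end{aligned}
\end{equation}
The baryon masses are
\begin{equation}\label{mass}
M_Q=m_Q+\Lb+\frac{\mu_\pi^2}{2m_Q}+\dots,\qquad \Lb>0\,.
\end{equation}

We work in the framework of Refs.~\cite{LOR1,LOR2}. Hard gluon corrections are neglected, and the sums over states are taken to converge and to be differentiable term by term in the velocities. The states of the light cloud then form a Hilbert space with a unitary representation of the Lorentz group. For each velocity $v$ there is an orthonormal basis $|n,v\rangle$ with energies $\Lb_n$, which includes the multiparticle states. The ground state $|v\rangle$ has $j^P=0^+$, and
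\begin{equation}\label{SR0}
\langle v'|v\rangle=\xi(\omega)\,,\qquad\omega=v\cdot v'\,.
\end{equation}
We write $|0\rangle$ for the ground state at rest. Let $\Delta_j$ be the smallest excitation energy of an isoscalar cloud with spin $j$ and parity $(-1)^j$. We set
\begin{equation}
\Delta=\min_j\Delta_j>0\,,\qquad s_j=\Lb/\Delta_j\,,\qquad s=\Lb/\Delta\,.
\end{equation}

\subsection{Energy of the light cloud}

Let $Q_v$ be the static quark field, whose spin decouples and is omitted. We place the current $\overline{Q}_uQ_v$ at the point $-\lambda u$ and the current $\overline{Q}_{v'}Q_u$ at the origin. The propagator of $Q_u$ is the Wilson line between them. Inserting the states of velocity $u$ gives
\begin{equation}
\sum_k e^{-i\lambda(\Lb_k-\Lb_nu\cdot v)}\langle m,v'|k,u\rangle\langle k,u|n,v\rangle
=\langle m,v'|\overline{Q}_{v'}e^{-\lambda u\cdot D}Q_v|n,v\rangle\,.
\end{equation}
The terms of zeroth and first order in $\lambda$ imply
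\begin{equation}\label{Pdef}
\sum_k\Lb_k\langle m,v'|k,u\rangle\langle k,u|n,v\rangle
=u_\mu\langle m,v'|\overline{Q}_{v'}(\Lb_nv^\mu-iD^\mu)Q_v|n,v\rangle\,.
\end{equation}
The right side is linear in $u$. Hence there is a Hermitian four-vector operator $P^\mu$, the momentum of the cloud, such that
\begin{equation}
u\cdot P=\sum_k\Lb_k|k,u\rangle\langle k,u|
\end{equation}
for every velocity $u$. By covariance, $\langle v'|P^\mu|v\rangle$ is a combination of $v^\mu$ and $v'^\mu$. Its contractions with $v$ and $v'$ both equal $\Lb\xi$, so that
\begin{equation}\label{GGW}
\langle v'|P^\mu|v\rangle=\Lb\,\tilde\xi(\omega)\,(v+v')^\mu\,,\qquad\tilde\xi(\omega)=\frac{\xi(\omega)}{1+\omega}\,.
\end{equation}
This is the relation of Georgi, Grinstein and Wise~\cite{GGW} in operator form. For the excitation energy $H=P^0-\Lb\geq0$, it reads
\begin{equation}\label{SR1}
\langle v'|H|v\rangle=\Lb\,\tilde\xi(\omega)\left[\vec v\cdot\vec v\,'-(v^0-1)(v'^0-1)\right].
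\end{equation}
We shall compare the two positive kernels in Eqs.~\eqref{SR0} and \eqref{SR1}.

The known results follow from the $P$-wave state $|p_i\rangle=\partial|v\rangle/\partial v^i$ at $\vec v=0$. Differentiating $(v\cdot P-\Lb)|v\rangle=0$ gives
\begin{equation}\label{Pp}
P^i|0\rangle=H|p_i\rangle\,.
\end{equation}
Since $\mu_\pi^2=\langle0|\vec P^{\,2}|0\rangle$, we have
\begin{equation}\label{SV}
\langle p_3|p_3\rangle=\rho^2\,,\qquad\langle p_3|H|p_3\rangle=\frac{\Lb}{2}\,,\qquad\langle p_3|H^2|p_3\rangle=\frac{\mu_\pi^2}{3}\,.
\end{equation}
The Schwarz inequality and the gap then yield Eq.~\eqref{old}.

\subsection{Bounds at zero recoil}

Let $\theta$ be the angle between $\vec v$ and $\vec v\,'$. States of spin $j$ contribute the Legendre polynomial $P_j(\cos\theta)$ to Eqs.~\eqref{SR0} and \eqref{SR1}, and they have parity $(-1)^j$.

We start with $j=0$. Let $\xi_n(v^0)$ be the overlap of $|v\rangle$ with an excited $0^+$ state at rest, and let $E_n$ be the excitation energy of that state. Orthogonality gives $\xi_n(1)=0$. With $\alpha=v^0-1$ and $\alpha'=v'^0-1$, we have
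\begin{equation}
\omega-1=\alpha+\alpha'+\alpha\alpha'-\vec v\cdot\vec v\,'\,,
\end{equation}
and the angular average of $(\vec v\cdot\vec v\,')^2$ is $4\alpha\alpha'/3$ at lowest order. The coefficients of $\alpha\alpha'$ in the averaged kernels give
\begin{align}
\sum_n|\xi_n'(1)|^2&=\frac53\sigma^2-\rho^2-\rho^4\,,\label{mono0}\\
\sum_nE_n|\xi_n'(1)|^2&=\Lb\left[-\frac43\tilde\xi'(1)-\tilde\xi(1)\right]=\frac{2\Lb}{3}\left(\rho^2-\frac14\right).\label{mono1}
\end{align}
The term $-\rho^4$ removes the ground state. Eq.~\eqref{mono0} is known~\cite{LOR1}, and Eq.~\eqref{mono1} is its energy-weighted partner. The left side of Eq.~\eqref{mono1} is nonnegative, so
\begin{equation}\label{quarter}
\boxed{\ \rho^2\geq\frac14\ }
\end{equation}
whatever the values of $\Lb$, $\mu_\pi^2$ and $\Delta$. Using $E_n\geq\Delta_0$, we also obtain
\begin{equation}\label{curv}
\boxed{\ 0\leq\sigma^2-\frac35(\rho^2+\rho^4)\leq\frac{2s_0}{5}\left(\rho^2-\frac14\right).\ }
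\end{equation}

For $j\geq1$, let $a_j=(-1)^j\xi^{(j)}(1)/j!$. At small velocities, the leading term of the $j$th partial wave comes from $(\vec v\cdot\vec v\,')^j$. Its coefficient in Eq.~\eqref{SR0} is $a_j$, which is therefore nonnegative. Since $1/(1+\omega)=\sum_k(1-\omega)^k/2^{k+1}$, its coefficient in Eq.~\eqref{SR1} is $\Lb\sum_{k<j}2^{k-j}a_k$. In this channel $H\geq\Delta_j$, so
\begin{equation}
2^ja_j\leq s_jA_{j-1}\,,\qquad A_j=\sum_{k=0}^j2^ka_k\,.
\end{equation}
It follows that $A_j\leq(1+s_j)A_{j-1}$ with $A_0=1$. By induction,
\begin{equation}\label{allj}
\boxed{\ 0\leq(-1)^j\xi^{(j)}(1)\leq\frac{j!}{2^j}\,s_j\prod_{k=1}^{j-1}(1+s_k)\,.\ }
\end{equation}
The case $j=1$ is the Voloshin bound.

To show that these bounds are optimal, we take $\xi=[2/(1+\omega)]^s$ with $s\geq1/2$. Let $\vec x=\vec v/(1+v^0)$ and $q=|\vec x||\vec x\,'|$. Then
\begin{equation}\label{kernel}
\frac{\xi(\omega)}{\xi(v^0)\xi(v'^0)}=(1-2q\cos\theta+q^2)^{-s}=\sum_{N\geq0}q^NC_N^{(s)}(\cos\theta)\,.
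\end{equation}
Divided by the same factors, the right side of Eq.~\eqref{SR1} is
\begin{equation}
\frac{2\Lb\,(q\cos\theta-q^2)}{(1-2q\cos\theta+q^2)^{s+1}}=\sum_{N\geq0}N\Delta\,q^NC_N^{(s)}(\cos\theta)\,,
\end{equation}
as one sees by applying $\Delta\,q\partial_q$ to Eq.~\eqref{kernel}. For $s\geq1/2$, the Gegenbauer polynomial $C_N^{(s)}$ is a combination of $P_N,P_{N-2},\dots$ with nonnegative coefficients~\cite{DLMF}. Both sum rules are thus satisfied with nonnegative weights by levels at $N\Delta$ with spins $N,N-2,\dots$. This spectrum has $s_j=s/j$ for $j\geq1$, and $s_0=s/2$ if $s>1/2$. It turns the upper bounds in Eqs.~\eqref{curv} and \eqref{allj} into equalities for all $j$ at once. The choice $s=1/2$ attains Eq.~\eqref{quarter}.

Ref.~\cite{LOR2} found that this particular ansatz is admissible for $\rho^2\geq1/4$, while other shapes were admissible there down to $\rho^2=0$. Eq.~\eqref{quarter} applies to every shape.

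\subsection{Bounds at finite recoil}

We write $\omega=\cosh\eta$ and $\kappa=\cosh(\eta/2)=\sqrt{(\omega+1)/2}$. For the lower bound, we choose $\vec v\,'=-\vec v$, so that $v^0=v'^0=\kappa$. The state $|o\rangle=|v\rangle-|v'\rangle$ has odd parity and is orthogonal to $|0\rangle$. Eqs.~\eqref{SR0} and \eqref{SR1} give
\begin{equation}
\langle o|o\rangle=2(1-\xi)\,,\qquad\langle o|H|o\rangle=2\Lb(\kappa-1)\left(1+\frac{\xi}{\kappa}\right).
\end{equation}
From $\langle o|H|o\rangle\geq\Delta\langle o|o\rangle$, we find for all $\omega\geq1$ that
\begin{equation}\label{lower}
\boxed{\ \xi(\omega)\geq\kappa\,\frac{1-s(\kappa-1)}{\kappa+s(\kappa-1)}\,.\ }
\end{equation}

For the upper bound, we use the following result of Ref.~\cite{LOR2}. There is a probability measure on $z\geq0$, with averages denoted by $\langle\cdots\rangle$, such that
\begin{equation}\label{spec}
\xi=\langle\varphi_z(\eta)\rangle\,,\quad\varphi_z(\eta)=\frac{\sin(\eta\sqrt{z-1})}{\sqrt{z-1}\,\sinh\eta}\,,\quad\langle z\rangle=3\rho^2\,,\quad\langle z(z+3)\rangle=15\sigma^2\,.
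\end{equation}
The variance of $z$ is nine times the sum in Eq.~\eqref{mono0}. By Eq.~\eqref{mono1}, it vanishes if and only if $\rho^2=1/4$. Hence $\xi=\varphi_{3/4}=1/\kappa$ is the only function that attains Eq.~\eqref{quarter}. Every other function $\xi=\varphi_z$ with a single value of $z$ passes the tests of Ref.~\cite{LOR2} but is now excluded.

Since $s_0\leq s$, Eq.~\eqref{curv} implies
\begin{equation}\label{zstar}
\langle z^2\rangle\leq z_*\langle z\rangle\,,\qquad z_*=3\rho^2+2s-\frac{s}{2\rho^2}\,.
\end{equation}
We turn this into a bound on $\xi$ with the tangent construction familiar from moment problems. Let $r_0\simeq4.49$ be the first positive zero of the spherical Bessel function $j_1$, and suppose that
\begin{equation}\label{range}
(z_*-1)\eta^2\leq r_0^2\,.
\end{equation}

Consider $J(Y)=\sin\sqrt Y/\sqrt Y$. For $Y\leq0$, its power series shows that it is decreasing and convex. For $Y>0$, we have $J'=-j_1(\sqrt Y)/(2\sqrt Y)$ and $J''=j_2(\sqrt Y)/(4Y)$. The first positive zero of $j_2$ exceeds $r_0$, so $J$ is decreasing and convex on all of $Y\leq r_0^2$. A tangent at a point of this half-line lies below $J$ there. For $Y>r_0^2$, the tangent stays below $J(r_0^2)$, which is the global minimum of $J$. It therefore lies below $J$ everywhere. Consequently, for each $\eta'\leq\eta$, the function $z\mapsto\varphi_z(\eta')$ lies above its tangent at $z_*$, and this tangent has nonpositive slope.

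Next, we integrate $\partial_\eta(\sinh^2\!\eta\,\partial_\eta\varphi_z)=-z\sinh^2\!\eta\,\varphi_z$ twice and get
\begin{equation}
W(z)\equiv\frac{1-\varphi_z(\eta)}{z}=\int_0^\eta\frac{d\eta_1}{\sinh^2\eta_1}\int_0^{\eta_1}d\eta_2\,\sinh^2\!\eta_2\;\varphi_z(\eta_2)\,.
\end{equation}
The weight is positive, so $W(z)\geq W(z_*)+(z-z_*)W'(z_*)$ with $W'(z_*)\leq0$. Together with Eq.~\eqref{zstar}, this gives
\begin{equation}
1-\xi=\langle zW(z)\rangle\geq\langle z\rangle W(z_*)+\left(\langle z^2\rangle-z_*\langle z\rangle\right)W'(z_*)\geq\langle z\rangle W(z_*)\,.
\end{equation}
We arrive at
\begin{equation}\label{upper}
\boxed{\ \xi(\omega)\leq1-\frac{3\rho^2}{z_*}\left[1-\varphi_{z_*}(\eta)\right].\ }
\end{equation}
For $\rho^2\geq1/2$, both $z_*$ and $\rho^2/z_*$ increase with $\rho^2$. Within the range \eqref{range}, the right side of Eq.~\eqref{upper} then decreases with $\rho^2$. We may thus replace $\rho^2$ by its lower bound $3\Lb^2/4\mu_\pi^2$ whenever that bound is at least $1/2$. The enclosure then depends only on $\Lb$, $\mu_\pi^2$ and $\Delta$.

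\subsection{Saturation limit}

We now show that the shape of $\xi$ becomes fixed as $\rho^2$ approaches $s/2$. The operator $G=H/\Delta-1+|0\rangle\langle0|$ is nonnegative. For $v=(\cosh\eta,0,0,\sinh\eta)$, Eqs.~\eqref{SR0} and \eqref{SR1} give
\begin{equation}
\begin{gathered}
\langle p_3|G|p_3\rangle=\frac s2-\rho^2\,,\qquad\langle p_3|G|v\rangle=\frac{d\xi}{d\eta}+s\,\xi\tanh\frac\eta2\,,\\
\langle v|G|v\rangle=s(\omega-1)-1+\xi^2\leq2s\sinh^2\frac\eta2\,.
\end{gathered}
\end{equation}
The Schwarz inequality becomes $|d(\kappa^{2s}\xi)/d\kappa|\leq2\sqrt{s(s-2\rho^2)}\,\kappa^{2s}$. Integrating from $\kappa=1$, we obtain\footnote{The same use of a spectral gap appears in stability estimates for the Gaussian distribution~\cite{CFP}.}
\begin{equation}\label{stab}
\left|\xi(\omega)-\left(\frac{2}{1+\omega}\right)^s\right|\leq\frac{2\sqrt{s(s-2\rho^2)}}{2s+1}\left(\kappa-\kappa^{-2s}\right).
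\end{equation}

For the rest of this subsection we assume $\rho^2=s/2$, which we call the saturation limit. By Eq.~\eqref{SV}, it is equivalent to $H|p_i\rangle=\Delta|p_i\rangle$, and also to $\mu_\pi^2=3\Lb\Delta/2$. Eq.~\eqref{Pp} now reads $P^i|0\rangle=\Delta|p_i\rangle$. After a boost, this becomes
\begin{equation}\label{Pv}
P^\mu|v\rangle=(\Lb v^\mu-\Delta\nabla^\mu)|v\rangle\,,\qquad\nabla^\mu=(g^{\mu\nu}-v^\mu v^\nu)\frac{\partial}{\partial v^\nu}\,.
\end{equation}
Thus $P^\mu$ preserves the space spanned by the derivatives of $|v\rangle$, and no other state can enter the power corrections.

We represent a state $|\psi\rangle$ of this space by the function $\langle v|\psi\rangle/\langle v|0\rangle$ of $\vec x=\vec v/(1+v^0)$. Note that $\vec x^{\,2}=y$ for $\omega=v^0$. Direct differentiation gives $\nabla^0x^k=-x^k$ and $\nabla^ix^k=-(1-y)\delta^{ik}/2-x^ix^k$. With Eq.~\eqref{GGW}, we find\footnote{These operators and the Lorentz generators form a lowest-weight representation of $so(3,2)$. The case $s=1/2$ is Dirac's singleton~\cite{Dirac}. The derivation does not rely on this observation.}
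\begin{equation}\label{rep}
H=\Delta\,\vec x\cdot\vec\partial\,,\qquad P^i=\Delta\left[\frac{1-y}{2}\,\partial_i+x^i(s+\vec x\cdot\vec\partial\,)\right].
\end{equation}
Homogeneous polynomials of different degrees have different energies and are orthogonal. Eq.~\eqref{kernel} is the sum of $\psi(\vec x)\psi(\vec x\,')^*$ over an orthonormal basis. With
\begin{equation}
t=s-\frac12\,,
\end{equation}
its $N=1$ term is $2s\,\vec x\cdot\vec x\,'$, and the scalar part of its $N=2$ term is $2st\,q^2/3$. Hence
\begin{equation}\label{norms}
\|x^i\|^2=\frac{1}{2s}\,,\qquad\|y\|^2=\frac{3}{2st}\,.
\end{equation}
For $t=0$ the state $y$ is absent, and its coefficient below vanishes.

Without hard gluons and heavy quark pairs, the covariant momentum of the heavy quark is the total momentum minus $P^\mu$, as in Eq.~\eqref{Pdef}. The baryon is then described by a Dirac spinor $\Psi_Q$ with values in the cloud space, obeying
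\begin{equation}\label{Dirac}
(M_Q\slashed{v}_Q-\slashed{P}-m_Q)\Psi_Q=0\,.
\end{equation}
The matrix element of $\overline{c}\,\Gamma b$ is $\overline{\Psi}_c\Gamma\Psi_b$, including the scalar product of the clouds. This is the Hamiltonian form of the tree-level HQE: eliminating the lower components generates the usual $1/m_Q$ corrections to the Lagrangian and the current.

In the rest frame, we write the upper and lower components of $\Psi_Q$ as $f(y)\chi$ and $g(y)\,\vec\sigma\cdot\vec x\,\chi$, with $\chi$ a unit Pauli spinor. This form is preserved by Eq.~\eqref{Dirac}, because $P^i(x^kg)$ is symmetric in $i$ and $k$. Setting $e=(M_Q-m_Q-\Lb)/\Delta$ and using $2m_Q/\Delta=s/\varepsilon_Q$, we obtain
\begin{align}
ef-2yf'&=-\left(\tfrac32+ty\right)g-y(1+y)g'\,,\label{up}\\
\left(s/\varepsilon_Q+e-1\right)g-2yg'&=-sf-(1+y)f'\,.\label{down}
\end{align}
We expand
\begin{equation}
f=1+\varepsilon_Qf_1+\varepsilon_Q^2f_2\,,\qquad g=-\varepsilon_Q-\varepsilon_Q^2g_2\,,\qquad e=\varepsilon_Qe_1+\varepsilon_Q^2e_2\,,
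\end{equation}
where the first term of $g$ solves Eq.~\eqref{down} at leading order. The normalization requires $f_1(0)=0$. At first order, Eqs.~\eqref{up} and \eqref{down} give
\begin{equation}\label{first}
e_1=\frac32\,,\qquad f_1=-\frac{ty}{2}\,,\qquad g_2=f_1+\frac{2-t(1+y)}{2s}\,.
\end{equation}
At second order, Eq.~\eqref{up} becomes
\begin{equation}
e_2-\frac{3t}{4}y-2yf_2'=\frac{3(2-t)}{4s}-\frac{7t}{4}y-\frac{t(t+1)(s+1)}{2s}y^2\,.
\end{equation}
The normalization condition is $2f_2(0)+\|f_1\|^2+\sum_i\|x^i\|^2=0$. With Eq.~\eqref{norms}, the solution is
\begin{equation}\label{second}
f_2=-\frac{3(t+4)}{16s}+\frac t2y+\frac{t(t+1)(s+1)}{8s}y^2\,.
\end{equation}

For a static $b$ quark, the matrix element of the current is
\begin{equation}
\xi(\omega)\,\overline{u}_c\left[f+g\,\frac{\slashed{v}_b-\omega}{1+\omega}\right]\Gamma u_b\,,
\end{equation}
with $f$ and $g$ taken at $\varepsilon_Q=\varepsilon_c$. Moving $\slashed{v}_b$ to the right, we read off
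\begin{equation}
F_1^V=\xi(f-g)\,,\qquad F_1^A=\xi(f-yg)\,,\qquad F_2^{V,A}=\xi(1-y)g\,.
\end{equation}
The terms linear in $\varepsilon_b$ follow by exchanging the two baryons. Comparison with Eq.~\eqref{HQE} gives $\xi_{ke}=\xi f_1$, $b_1=f_2+y(g_2-f_1)$ and $b_2=-(1-y)(g_2-f_1)$. In the saturation limit, we therefore have
\begin{equation}\label{closed}
\boxed{\begin{aligned}
\xi&=(1-y)^s\,,\qquad\xi_{ke}=-\left(\rho^2-\tfrac14\right)y\,\xi\,,\\
b_1&=-\frac{3(t+4)}{16s}+\frac{t(s-1)+2}{2s}\,y+\frac{t\left[(t+1)(s+1)-4\right]}{8s}\,y^2\,,\\
b_2&=(1-y)\,\frac{t(1+y)-2}{2s}\,.
\end{aligned}}
\end{equation}
At zero recoil,
\begin{equation}\label{bzero}
b_1(1)=-\frac{3}{16}-\frac{21\Delta}{32\Lb}\,,\qquad b_2(1)=\frac12-\frac{5\Delta}{4\Lb}\,.
\end{equation}

Three checks are available. First, $e_1=3/2$ reproduces Eq.~\eqref{mass}, and $\xi_{ke}(1)=0$ is Luke's theorem. Second, the inequality of Ref.~\cite{JJO} reads
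\begin{equation}
-b_1(1)\geq\frac{\mu_\pi^2}{2\Lb^2}+\frac{\xi_{ke}'(1)^2}{2\left(\frac53\sigma^2-\rho^2-\rho^4\right)}
\end{equation}
in our notation. Its right side is $3/(4s)+3t/(16s)$, so it holds with equality, as it should when a single radial excitation contributes. Third, at $t=0$ the kinetic operator does not excite the ground state. Eq.~\eqref{bzero} then reduces to the RCE values $b_1=-\mu_\pi^2/2\Lb^2$ and $b_2=-2\mu_\pi^2/3\Lb^2$~\cite{BPR}. The terms proportional to $t$, which the RCE omits, reverse the sign of $b_2(1)$ for $s>5/2$.

\section{Numerical results}\label{sec3}

All our numbers are direct evaluations of the formulas above, and no fit is made. We use the kinetic scheme at $\mu=1$~GeV, in which $\Lb$ and $\mu_\pi^2$ are defined by cutting off the sums in Eq.~\eqref{SV} at $\mu$. With $m_b=4.573$~GeV~\cite{BCG} and $\mu_\pi^2=0.50(6)$~GeV$^2$~\cite{Gratrex}, Eq.~\eqref{mass} gives $\Lb=0.99$~GeV. Corrections of orders $\alpha_s$ and $\alpha_s\mu/\Lb$ to the other sum rules are not included.

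The spin-averaged $P$-wave doublets lie $0.330$ and $0.298$~GeV above $\Lambda_c^+$ and $\Lambda_b^0$~\cite{PDG}, which extrapolates to about $0.29$~GeV in the static limit. The isoscalar continuum begins slightly lower, at $2m_\pi$. We take $\Delta=0.275~\text{GeV}\simeq2m_\pi$, so that the bounds also account for multiparticle states. Then $s=3.6$, and for the central inputs Eqs.~\eqref{old} and \eqref{curv} give
\begin{equation}
1.47\leq\rho^2\leq1.80\,,\qquad2.17\leq\sigma^2\leq5.26\,.
\end{equation}
Up to the maximal recoil $\omega\simeq1.43$, we have $\eta\sqrt{z_*-1}<3$, so Eq.~\eqref{range} is satisfied.

The bounds on $\xi$ are listed in Table~\ref{tab1}. For comparison, we evaluate the forward sum rules with the same inputs. For $v^0=\omega$, they are $\langle v|H|v\rangle=\Lb(\omega-1)$ and $\langle v|H^2|v\rangle=\Lb^2(\omega-1)^2+(\omega^2-1)\mu_\pi^2/3$. The gap and the Schwarz inequality turn them into
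\begin{equation}\label{forward}
1-s(\omega-1)\leq\xi^2\leq\left(1+3y\Lb^2/\mu_\pi^2\right)^{-1},
\end{equation}
where the first inequality is the static form of the lower bound in Ref.~\cite{Chiang}. Our interval is four times narrower at $\omega=1.2$. It remains two-sided for $\omega>1.28$, where the forward lower bound is empty. Raising $\mu_\pi^2$ to $0.56$~GeV$^2$ moves the upper bound at the endpoint to $0.66$ and leaves the lower bound unchanged.

\begin{table}[htbp]
\caption{Bounds on the static function $\xi(\omega)$ for the central inputs, rounded outward.}
\label{tab1}
\begin{tabular}{lcccc}
\hline\hline
$\omega$&~~$1.1$~~&~~$1.2$~~&~~$1.3$~~&~~$1.43$~~\\
\hline
Forward upper bound, Eq.~\eqref{forward}&0.884&0.808&0.753&0.701\\
New upper bound, Eq.~\eqref{upper}&0.872&0.773&0.698&0.628\\
New lower bound, Eq.~\eqref{lower}&0.838&0.706&0.594&0.473\\
Forward lower bound, Eq.~\eqref{forward}&0.800&0.529&none&none\\
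\hline\hline
\end{tabular}
\end{table}

Saturation would require $\mu_\pi^2=0.41$~GeV$^2$, which is $1.5$ standard deviations below the input. Table~\ref{tab2} shows the HQE parameters in this limit, with $\overline{b}_{1,2}=\Lb^2b_{1,2}(1)$. To display the dependence on $\Lb$, we also include $s=3$, for which $\Lb$ is close to the value $0.81(5)$~GeV of Ref.~\cite{BLRS}. Solving Eq.~\eqref{mass} with $\mu_\pi^2=3\Lb\Delta/2$ gives $(\varepsilon_b,\varepsilon_c)=(0.108,0.445)$ for $s=3.6$ and $(0.087,0.309)$ for $s=3$.

\begin{table}[htbp]
\caption{HQE parameters in the saturation limit and in the literature. The fit includes hard gluon corrections and takes $\xib$ quadratic and $b_{1,2}$ constant, so its entries are only roughly comparable with the others.}
\label{tab2}
\begin{tabular}{cccccc}
\hline\hline
&~$s=3.6$~&~$s=3$~&~HBM~\cite{ZJLG}~&~LFQM~\cite{ZJLG}~&LQCD+LHCb~\cite{BLRS}\\
\hline
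$\Lb$ (GeV)&$0.99$&$0.825$&$0.681(55)$&$0.988(263)$&$0.81(5)$\\
$\xib\,'(1)$&$-2.23$&$-1.75$&$-1.94(26)$&$-2.35(10)$&$-2.04(8)$\\
$\xib\,''(1)$&$6.11$&$3.99$&$4.78(93)$&$5.75(55)$&$3.16(38)$\\
$\xib(1.43)$&$0.421$&$0.509$&$0.470(43)$&$0.392(15)$&$0.415$\\
$\overline{b}_1$ (GeV$^2$)&$-0.36$&$-0.28$&$-0.141(1)$&$-0.181(90)$&$-0.46(15)$\\
$\overline{b}_2$ (GeV$^2$)&$0.15$&$0.06$&$0.351(35)$&$0.541(270)$&$-0.39(39)$\\
\hline\hline
\end{tabular}
\end{table}

The two values of $s$ bracket the fitted slope. Both $\overline{b}_1$ and $\overline{b}_2$ are closer to the fit than in either quark model. The limit supports the positive sign of $b_2$ found in Ref.~\cite{ZJLG}, but gives a smaller magnitude because the two terms in Eq.~\eqref{bzero} partly cancel. It also predicts a strong recoil dependence of $b_1$, which rises from $-0.37$ to $-0.07$ across the phase space for $s=3.6$.

For the decay widths, we write Eq.~(17) of Ref.~\cite{BLRS} as
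\begin{equation}
\Gamma=\frac{G_F^2|V_{cb}|^2M_b^2M_c^3}{24\pi^3}\int_1^{\omega_{\max}}d\omega\,\sqrt{\omega-1}\;h(\omega)\,.
\end{equation}
We use $|V_{cb}|=0.0422$ as in Ref.~\cite{ZJLG} and a lifetime of $1.47$~ps, and we neglect $m_{e,\mu}$. The integral is approximated by the three-point Gauss rule for the weight $\sqrt{x}$ on $[0,1]$. Its nodes are $(0.1647,0.5499,0.9008)$ and its weights are $(0.1258,0.3076,0.2333)$.

At leading power, Eqs.~\eqref{lower} and \eqref{upper} place the light-lepton branching fraction between about $6.9\%$ and $8.6\%$. Power corrections can be added in the saturation limit. For $s=3.6$, the values of $h$ at the nodes are $(2.146,1.271,0.706)$ for light leptons and $(1.404,0.722,0.097)$ for $\tau$, leading to
\begin{equation}\label{rates}
{\cal B}(\Lambda_b^0\to\Lambda_c^+\mu^-\overline{\nu}_\mu)\simeq6.4\%\,,\qquad R_{\Lambda_c}\simeq0.31\,.
\end{equation}
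These agree with the measured $(6.2^{+1.4}_{-1.3})\%$~\cite{PDG} and with the LQCD ratio $0.3131(85)$~\cite{Meinel}. For $s=3$, the branching fraction rises to $7.7\%$ and the ratio drops by $0.015$.

Eq.~\eqref{rates} is an estimate and is less precise than LQCD. It omits the hard gluon corrections, which lower the branching fractions by up to about $10\%$ in Ref.~\cite{ZJLG}. Moreover, Eq.~\eqref{stab} controls the departure from saturation only for $\xi$, and we have no such bound for $\xi_{ke}$ or $b_{1,2}$. For excited states, the departure can be large. At first order, Eq.~\eqref{rep} gives the spin-averaged $P$-wave excitation energy $\Delta[1+\varepsilon_Q(1+3/(2s))]$. Its values for charm and bottom differ by $0.13$~GeV, while the observed difference is $0.03$~GeV. The bounds in Table~\ref{tab1} do not assume saturation.

\section{Conclusion}\label{sec4}

We have shown that the positivity of the light-cloud energy constrains the Isgur-Wise function of $\Lambda_Q$ beyond what follows from the Lorentz group. In the heavy quark limit and without hard gluon corrections, the slope obeys $\rho^2\geq1/4$, and $\Lb$ and the excitation energies bound every derivative at zero recoil. One explicit family of solutions of the sum rules attains these bounds. The parameters $\Lb$, $\mu_\pi^2$ and $\Delta$ enclose $\xi$ over the whole semileptonic region, with $0.47<\xi(1.43)<0.63$ for their central values.

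When the lowest $P$-wave level saturates the Voloshin sum rule, the single ratio $\Lb/\Delta$ determines $\xi$, $\xi_{ke}$, $b_1$ and $b_2$ at all recoil. In particular, $b_2(1)=1/2-5\Delta/4\Lb$ is small and positive for realistic inputs. The limit gives ${\cal B}(\Lambda_b^0\to\Lambda_c^+\mu^-\overline{\nu}_\mu)\simeq6.4\%$ and $R_{\Lambda_c}\simeq0.31$. Assigning controlled errors to these two numbers requires the radiative corrections to Eq.~\eqref{SR1} and bounds on the power corrections away from saturation, which remain open.

\begin{thebibliography}{99}
\bibitem{LHCbR} R.~Aaij {\it et al.} (LHCb), Phys. Rev. Lett. {\bf 128}, 191803 (2022).
\bibitem{Meinel} S.~Meinel, arXiv:2612.50954.
\bibitem{BPR} F.~U.~Bernlochner, M.~Papucci and D.~J.~Robinson, arXiv:2312.07758.
\bibitem{FN} A.~F.~Falk and M.~Neubert, Phys. Rev. D {\bf 47}, 2982 (1993).
\bibitem{BLRS} F.~U.~Bernlochner, Z.~Ligeti, D.~J.~Robinson and W.~L.~Sutcliffe, arXiv:1812.07593.
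\bibitem{ZJLG} J.~Zhang, X.-N.~Jin, C.-W.~Liu and C.-Q.~Geng, arXiv:2210.16825.
\bibitem{IWY} N.~Isgur, M.~B.~Wise and M.~Youssefmir, Phys. Lett. B {\bf 254}, 215 (1991).
\bibitem{Voloshin} M.~B.~Voloshin, Phys. Rev. D {\bf 46}, 3062 (1992).
\bibitem{BSUV} I.~Bigi, M.~Shifman, N.~G.~Uraltsev and A.~Vainshtein, Phys. Rev. D {\bf 52}, 196 (1995).
\bibitem{LS} A.~K.~Leibovich and I.~W.~Stewart, Phys. Rev. D {\bf 57}, 5620 (1998).
\bibitem{Chiang} C.-W.~Chiang, arXiv:hep-ph/9907557.
\bibitem{Uraltsev} N.~Uraltsev, Phys. Lett. B {\bf 501}, 86 (2001).
\bibitem{LOR1} A.~Le~Yaouanc, L.~Oliver and J.-C.~Raynal, arXiv:0808.2983.
\bibitem{LOR2} A.~Le~Yaouanc, L.~Oliver and J.-C.~Raynal, arXiv:0904.1942.
\bibitem{JLOR1} F.~Jugeau, A.~Le~Yaouanc, L.~Oliver and J.-C.~Raynal, arXiv:hep-ph/0407176.
\bibitem{BM} R.~A.~Bertlmann and A.~Martin, Nucl. Phys. B {\bf 168}, 111 (1980).
\bibitem{JMW} E.~Jenkins, A.~V.~Manohar and M.~B.~Wise, Nucl. Phys. B {\bf 396}, 38 (1993).
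\bibitem{BPS} N.~Uraltsev, arXiv:hep-ph/0312001.
\bibitem{JLOR2} F.~Jugeau, A.~Le~Yaouanc, L.~Oliver and J.-C.~Raynal, arXiv:hep-ph/0604059.
\bibitem{GGW} H.~Georgi, B.~Grinstein and M.~B.~Wise, Phys. Lett. B {\bf 252}, 456 (1990).
\bibitem{DLMF} NIST Digital Library of Mathematical Functions, Sec.~18.18(iv).
\bibitem{CFP} T.~A.~Courtade, M.~Fathi and A.~Pananjady, arXiv:1703.07707.
\bibitem{Dirac} P.~A.~M.~Dirac, J. Math. Phys. {\bf 4}, 901 (1963).
\bibitem{JJO} F.~Jugeau, Y.~Jia and L.~Oliver, arXiv:1202.4100, Eq.~(59).
\bibitem{BCG} M.~Bordone, B.~Capdevila and P.~Gambino, arXiv:2107.00604.
\bibitem{Gratrex} J.~Gratrex {\it et al.}, arXiv:2301.07698.
\bibitem{PDG} R.~L.~Workman {\it et al.} (Particle Data Group), Prog. Theor. Exp. Phys. {\bf 2022}, 083C01 (2022).
\end{thebibliography}

\end{document}
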